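\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the functional limit theorem for nested Karlin's occupancy scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let balls travel independently down an infinite tree of boxes, choosing the $k$th daughter of the current box with probability $p_k$. Iksanov, Kabluchko and Kotelnikova proved that, for Weibull-like $(p_k)_{k\in\N}$, the standardized numbers of occupied boxes in the successive generations converge, in logarithmic time, to independent copies of a stationary Gaussian process. We give a short proof of this theorem. Up to negligible errors, all generations are read off from a single family of disjoint boxes, on which they are exactly independent. The only analytic input is slow variation of the mean number of boxes holding one ball, and this passes from each generation to the next by summing one inequality. The proof applies whenever the counting function of $(1/p_k)_{k\in\N}$ lies in de Haan's class $\Pi$ with an auxiliary function tending to infinity, so the Weibull-like form of that function is not needed.
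\end{abstract}

\noindent Key words: de Haan's class $\Pi$; functional limit theorem; nested occupancy scheme; stopping line; symmetrization

\noindent 2020 Mathematics Subject Classification: Primary: 60F17. Secondary: 60G15

\section{Introduction}

\subsection{Definition of the model}

Fix a probability distribution $(p_k)_{k\in\N}$ with infinite support. A {\it box of the $j$th generation} is a word $r=r_1\ldots r_j\in\N^j$. We write $|r|=j$ and call $p_r:=p_{r_1}\cdots p_{r_j}$ the {\it weight} of $r$. Generation $0$ consists of the empty word, which has weight $1$. The box $r$ is the {\it mother} of the boxes $rk$, $k\in\N$, whose weights add up to $p_r$.

Each ball carries an infinite word and {\it hits} those boxes which are prefixes of this word. All letters of all balls are independent with distribution $(p_k)_{k\in\N}$. Let $\cK^{(j)}_n$ be the number of boxes of the $j$th generation hit by at least one of the first $n$ balls. This is the {\it deterministic} version of {\it nested Karlin's occupancy scheme}, introduced in \cite{IKK}. In the {\it Poissonized} version the $n$th ball is thrown at the $n$th arrival time $S_n$ of a unit rate Poisson process $(\pi(t))_{t\geq 0}$ which is independent of the letters. The number of boxes of the $j$th generation occupied at time $t$ is then $K^{(j)}_t:=\cK^{(j)}_{\pi(t)}$.

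\subsection{Main results}

Let $D$ be the space of c\`adl\`ag functions on $\R$ with the $J_1$-topology, and let $\Rightarrow$ stand for weak convergence. We write $x\vee y$ for $\max(x,y)$. In the notation of \cite{IKK},
$$\rho(x):=\#\{k\in\N: p_k\geq 1/x\},\quad x>0,$$
and, for $j\in\N$, $T\geq 1$ and $u\in\R$,
$$\bK^{(j)}(T,u):=\frac{K^{(j)}_{\eee^{T+u}}-\E K^{(j)}_{\eee^{T+u}}}{(\Var K^{(j)}_{\eee^T})^{1/2}},\qquad
\cK^{(j)}(T,u):=\frac{\cK^{(j)}_{\lfloor \eee^{T+u}\rfloor}-\E\cK^{(j)}_{\lfloor \eee^{T+u}\rfloor}}{(\Var \cK^{(j)}_{\lfloor\eee^T\rfloor})^{1/2}}.$$
As functions of $u$, these define random elements $\bK^{(j)}(T)$ and $\cK^{(j)}(T)$ of $D$.

\begin{thm}\label{main}
Suppose that there is a function $a$ with $\lim_{t\to\infty}a(t)=\infty$ such that
\begin{equation}\label{eq:Pi}
\lim_{t\to\infty}\frac{\rho(\lambda t)-\rho(t)}{a(t)}=\log\lambda\quad\text{for every }\lambda>0.
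\end{equation}
Then, in the product space $D^\N$,
$$\big(\bK^{(j)}(T)\big)_{j\geq 1}~\Rightarrow~(Z_j)_{j\geq 1},\quad T\to\infty,$$
where $Z_1,Z_2,\ldots$ are independent centered stationary Gaussian processes with continuous paths and
\begin{equation}\label{eq:Z}
\E Z_j(u)Z_j(v)=\frac{\log(1+\eee^{-|u-v|})}{\log 2},\quad u,v\in\R.
\end{equation}
\end{thm}

\begin{cor}\label{main1}
Theorem \ref{main} remains true with $\cK^{(j)}(T)$ in place of $\bK^{(j)}(T)$.
\end{cor}

\begin{rem}
Theorem 1.1 and Corollary 1.2 of \cite{IKK} are the case $a(t)=(\log t)^\beta\ell(\log t)$, where $\beta\geq 0$, the function $\ell$ is slowly varying, and $\ell$ is eventually nondecreasing and unbounded if $\beta=0$. Every such $a$ tends to infinity, so both results are recovered in full.
\end{rem}

\begin{rem}
Our assumption is strictly weaker. For instance, if $p_k=C\exp(-(\log k)^\gamma)$ with $\gamma>1$, then $\rho(x)=\lfloor\exp((\log (Cx))^{1/\gamma})\rfloor$ for large $x$. Hence \eqref{eq:Pi} holds with $a(t)=\gamma^{-1}(\log t)^{1/\gamma-1}\exp((\log t)^{1/\gamma})$, which outgrows every power of $\log t$.
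\end{rem}

\section{Relevant literature}

Central limit theorems for a single generation go back to Karlin \cite{Karlin} and Dutko \cite{Dutko}; see \cite{GHP} for a survey. Functional versions for $\rho$ regularly varying of positive index are given in \cite{CK,DW}. Under a condition equivalent to ours, Barbour and Gnedin \cite{BG} obtained a multivariate central limit theorem for the numbers of boxes holding $1,2,\ldots$ balls.

The theorem reproved here is due to Iksanov, Kabluchko and Kotelnikova \cite{IKK}. Iksanov and Kotelnikova \cite{IK} extended it to boxes with at least, or exactly, a given number of balls. They allow a general $a$ in the first generation. For the nested scheme they keep the special form of $a$ and rely on the asymptotic formulas of \cite{IKK}. We know of no other proof.

Our argument departs from that of \cite{IKK} at three points.

\smallskip
\noindent {\it Higher generations.} In \cite{IKK} the counting function of each generation is shown to be in the class $\Pi$ by splitting a convolution and applying Karamata's Abelian and Tauberian theorems. The result is then transferred to the mean and its derivative (Propositions 4.3 and 4.4 there). We never use these counting functions beyond the first generation, and Proposition \ref{prop:slow} takes their place. Unlike \cite{IKK}, we get no explicit formula for the growth of $\Var K_t^{(j)}$ when $j\geq 2$; the theorem requires none.

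\smallskip
\noindent {\it Joint convergence.} In \cite{IKK} a central limit theorem for one generation is followed by a second one, whose summands are whole subtrees. The latter needs covariances between generations, a fourth moment estimate, and the growth rate of $\E K_t^{(j)}$. All of these are replaced by the variance bound \eqref{eq:key}, after which the central limit theorem is applied once, to bounded summands.

\smallskip
\noindent {\it Tightness.} In \cite{IKK} a mixed fourth moment is expanded case by case and estimated with the help of the Gumbel density and de Haan's theorem. We use Doob's inequality for a simple random walk.

\smallskip
Several ingredients are borrowed. Lemma \ref{lem:first} is known (see \cite{BG,IK,IKK}), and we prove it by the dominated convergence argument used in Proposition 4.4 of \cite{IKK}. The covariance identity in Corollary \ref{cor:cov} is taken from \cite{IKK}, and our bound on the second sum in \eqref{eq:key} is akin to the estimate behind Corollary 4.6 there. The family of boxes used in Section \ref{sec:proof} is a stopping line, a standard notion for branching processes \cite{Jagers}. Boxes of large weight are also discarded in \cite{BG}, for the purpose of de-Poissonization. Lemma \ref{lem:max} is the classical symmetrization argument for empirical processes; for non-identically distributed variables see Marcus and Zinn \cite{MZ}. For an earlier pathwise comparison of the deterministic and Poissonized schemes see \cite{Chebunin}.

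\section{Preparations and informal derivation of independence}

Let $\tau_r$ be the time at which the box $r$ is first hit in the Poissonized scheme, with $\tau_r=\infty$ if $p_r=0$. Then
$$K^{(j)}_t=\sum_{|r|=j}\ind_{\{\tau_r\leq t\}}\qquad\text{and}\qquad\PP\{\tau_r>t\}=\eee^{-tp_r}.$$
Call a set of boxes {\it disjoint} if none of its members is an ancestor of another. Each generation is such a set. A ball hits at most one member of a disjoint set. By Poisson thinning, {\it the times $\tau_r$ indexed by a nonrandom disjoint set are independent}.

Put $\phi(s):=s\eee^{-s}$ and
$$g_j(t):=\sum_{|r|=j}\phi(tp_r),\quad t\geq 0,\ j=0,1,\ldots$$
This is the mean number of boxes of the $j$th generation which hold exactly one ball at time $t$. Since weights are multiplicative,
\begin{equation}\label{eq:rec}
g_{j+1}(t)=\sum_{k\geq 1}g_j(tp_k)=\sum_{|r|=j}g_1(tp_r).
\end{equation}
The mean $\Phi_j(t):=\E K^{(j)}_t=\sum_{|r|=j}(1-\eee^{-tp_r})$ has derivative
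\begin{equation}\label{eq:der}
\Phi_j'(t)=\sum_{|r|=j}p_r\eee^{-tp_r}=g_j(t)/t,\quad t>0,
\end{equation}
which is nonincreasing and at most $1$.

The following picture guides the proof, although nothing below depends on it. At times of order $t$, the fluctuations come from boxes with weights of order $1/t$. The $j$th generation has about $g_j(t)$ of them, and $g_{j-1}(t)=o(g_j(t))$. So nearly all of them have a mother whose weight is much larger than $1/t$. In other words, the boxes that matter are those at which the weight first drops below a threshold somewhat larger than $1/t$. Such boxes form a disjoint set, whichever generations they belong to.

\section{Auxiliary results}

The assumptions of Theorem \ref{main} are in force from now on. Asymptotic relations in $t$ refer to $t\to\infty$. Condition \eqref{eq:Pi} is used only in the first lemma.

\begin{lemma}\label{lem:first}
The function $g_1$ is slowly varying, and $g_1(t)\sim a(t)$.
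\end{lemma}
\begin{proof}
Put $b(t):=1+\rho(2t)-\rho(t)$. Applying \eqref{eq:Pi} with $2\lambda$ and with $\lambda$ gives $b(\lambda t)\sim a(t)\log 2$ for every $\lambda>0$. Thus $b$ is slowly varying. It is also bounded away from $0$ and $\infty$ on bounded sets. For such functions Potter's bound \cite[Theorem 1.5.6(ii)]{BGT} provides a constant $C$ with $b(yt)\leq Cb(t)(y\vee y^{-1})^{1/2}$ for all $y,t>0$. Given $x>0$, choose $n\in\N$ with $2^{n-1}\leq x\vee x^{-1}<2^n$. Since $\rho$ is monotone, summing a geometric progression yields
\begin{equation}\label{eq:dom}
|\rho(t/x)-\rho(t)|\leq\sum_{i=-n}^{n-1}b(2^it)\leq C_1b(t)(x\vee x^{-1})^{1/2},
\end{equation}
with $C_1$ independent of $x$ and $t$. By Fubini's theorem,
$$g_1(t)=\sum_{k\geq 1}\int_0^{tp_k}\phi'(x)\dd x=\int_0^\infty\phi'(x)\rho(t/x)\dd x.$$
The function $\phi'(x)=(1-x)\eee^{-x}$ integrates to zero. Hence, by \eqref{eq:Pi}, \eqref{eq:dom} and dominated convergence,
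$$\frac{g_1(t)}{a(t)}=\int_0^\infty\phi'(x)\frac{\rho(t/x)-\rho(t)}{a(t)}\dd x~\to~-\int_0^\infty\phi'(x)\log x\,\dd x=\int_0^\infty\frac{\phi(x)}{x}\dd x=1.$$
In particular, $g_1\sim b/\log 2$ is slowly varying.
\end{proof}

The later generations inherit slow variation from the first.

\begin{prop}\label{prop:slow}
For every $j\in\N$, the function $g_j$ is slowly varying, $g_j(t)\to\infty$ and $g_{j-1}(t)=o(g_j(t))$.
\end{prop}
\begin{proof}
For $j=1$ this follows from Lemma \ref{lem:first}, because $g_0=\phi$ is bounded. Suppose that the claim holds for some $j$. By the first equality in \eqref{eq:rec} and Fatou's lemma,
$$\liminf_{t\to\infty}\frac{g_{j+1}(t)}{g_j(t)}\geq\sum_{k:\,p_k>0}\lim_{t\to\infty}\frac{g_j(tp_k)}{g_j(t)}=\sum_{k:\,p_k>0}1=\infty.$$
So $g_j(t)=o(g_{j+1}(t))$ and $g_{j+1}(t)\to\infty$. Next, for any $\lambda,\varepsilon>0$ there is a constant $C$ such that
$$|g_1(\lambda s)-g_1(s)|\leq\varepsilon g_1(s)+C\phi(s)\quad\text{for all }s\geq 0.$$
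Indeed, the first term on the right suffices for $s$ larger than some $s_0$, by slow variation. For $s\leq s_0$, the inequality $g_1(x)\leq x$ bounds the left-hand side by $(1+\lambda)s\leq(1+\lambda)\eee^{s_0}\phi(s)$. Now put $s=tp_r$ and sum over $|r|=j$. The second equality in \eqref{eq:rec} gives
$$|g_{j+1}(\lambda t)-g_{j+1}(t)|\leq\varepsilon g_{j+1}(t)+Cg_j(t)=(\varepsilon+o(1))g_{j+1}(t).$$
As $\varepsilon$ is arbitrary, $g_{j+1}$ is slowly varying.
\end{proof}

\begin{cor}\label{cor:cov}
Let $j\in\N$.

\noindent {\rm (a)} We have $\Var K_t^{(j)}\sim g_j(t)\log 2$, and the covariance function of $\bK^{(j)}(T)$ converges pointwise to \eqref{eq:Z} as $T\to\infty$.

\noindent {\rm (b)} For each $c>0$ and all large $t$,
$$\E\big(K^{(j)}_{s'}-K^{(j)}_s\big)\leq \frac{2(s'-s)}{ct}\,g_j(t)\quad\text{whenever }ct\leq s\leq s'.$$
\end{cor}
\begin{proof}
By \eqref{eq:der} and slow variation, for large $t$ and all $s\geq ct$ we have $\Phi_j'(s)\leq\Phi_j'(ct)\leq 2g_j(t)/(ct)$. This gives (b). The same bound allows us to use dominated convergence below. For $x,y>0$, independence within a generation yields
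\begin{align*}
\Cov\big(K^{(j)}_{xt},K^{(j)}_{yt}\big)&=\sum_{|r|=j}\big(\eee^{-(x\vee y)tp_r}-\eee^{-(x+y)tp_r}\big)\\
&=\int_{x\vee y}^{x+y}\frac{g_j(zt)}{z}\dd z~\sim~g_j(t)\log\frac{x+y}{x\vee y}.
\end{align*}
To obtain (a), take first $x=y=1$, and then $x=\eee^u$, $y=\eee^v$.
\end{proof}

The last lemma will give tightness.

\begin{lemma}\label{lem:max}
Let $j\in\N$ and $0\leq s<s'$. Put $X(v):=K^{(j)}_v-K^{(j)}_s$ for $v\in[s,s']$, and $\mu:=\E X(s')$. With $\|\cdot\|$ denoting the supremum norm on $[s,s']$,
$$\E\|X-\E X\|^4\leq 160(\mu^2+\mu).$$
\end{lemma}
\begin{proof}
Let $(\tau^*_r)_{|r|=j}$ be an independent copy of $(\tau_r)_{|r|=j}$, and let $(\eta_r)_{|r|=j}$ be independent fair signs, independent of both families. Put
$$Y(v):=\sum_{|r|=j}\eta_r\ind_{\{s<\tau_r\leq v\}},$$
and define $X^*$ and $Y^*$ by using $\tau_r^*$ in place of $\tau_r$. All these sums have finitely many nonzero terms a.s. Exchanging $\tau_r$ and $\tau^*_r$ whenever $\eta_r=-1$ shows that $X-X^*$ has the same law as $Y-Y^*$. By the inequalities of Jensen and Minkowski,
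$$\E\|X-\E X\|^4\leq\E\|X-X^*\|^4\leq 16\,\E\|Y\|^4.$$
Condition on $(\tau_r)_{|r|=j}$ and list the $n:=X(s')$ times which lie in $(s,s']$ in increasing order. The values of $Y$ are then the positions $W_0,\ldots,W_n$ of a simple symmetric random walk. Doob's inequality gives $\E\max_{k\leq n}W_k^4\leq(4/3)^4\,\E W_n^4\leq(4/3)^4\cdot 3n^2\leq 10n^2$. Hence $\E\|Y\|^4\leq 10\,\E X(s')^2$. Finally, $\E X(s')^2\leq\mu^2+\mu$, because $X(s')$ is a sum of independent indicators.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout this section, $t=\eee^T$.

\smallskip
\noindent {\sc Step 1: finite-dimensional distributions.} Fix $J\in\N$ and put
$$M=M(t):=\frac12\log\min_{1\leq j\leq J}\frac{g_j(t)}{g_{j-1}(t)}.$$
By Proposition \ref{prop:slow},
\begin{equation}\label{eq:M}
M\to\infty\qquad\text{and}\qquad\eee^Mg_{j-1}(t)\leq\eee^{-M}g_j(t),\quad 1\leq j\leq J.
\end{equation}
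Let $t$ be so large that $M>0$. Call a box $r$ {\it heavy} if $tp_r>M$, and {\it light} otherwise. Let $\mathcal{L}$ be the set of light boxes which have a heavy mother. Every descendant of a light box has a light mother, so $\mathcal{L}$ is disjoint. Consequently, for each $t$, the processes
$$L^{(j)}_s:=\sum_{r\in\mathcal{L},\,|r|=j}\ind_{\{\tau_r\leq s\}},\quad s\geq 0,$$
are independent for $j=1,\ldots,J$.

Fix $x>0$ and $1\leq j\leq J$. A box of the $j$th generation outside $\mathcal{L}$ is either heavy or the daughter of a light box. The variance of $\ind_{\{\tau_r\leq xt\}}$ is at most $\min(\eee^{-xtp_r},xtp_r)$, and the weights of the daughters add up to that of their mother. Therefore
\begin{equation}\label{eq:key}
\begin{split}
\Var\big(K^{(j)}_{xt}-L^{(j)}_{xt}\big)&\leq\sum_{|r|=j,\ r\text{ heavy}}\eee^{-xtp_r}+\sum_{|r|=j-1,\ r\text{ light}}xtp_r\\
&\leq\frac{g_j(xt)}{xM}+x\eee^Mg_{j-1}(t)=o(g_j(t)).
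\end{split}
\end{equation}
The second inequality holds because $\eee^{-xtp_r}\leq\phi(xtp_r)/(xM)$ for heavy $r$, while $tp_r\leq\eee^M\phi(tp_r)$ for light $r$. The final estimate follows from \eqref{eq:M} and slow variation of $g_j$.

Put
$$\mathbf{L}^{(j)}(T,u):=\frac{L^{(j)}_{t\eee^u}-\E L^{(j)}_{t\eee^u}}{(\Var K^{(j)}_t)^{1/2}}.$$
By \eqref{eq:key} and Corollary \ref{cor:cov}(a), $\bK^{(j)}(T,u)-\mathbf{L}^{(j)}(T,u)\to 0$ in $L^2$ for every $u$. Thus the covariances of $\mathbf{L}^{(j)}(T,\cdot)$ also converge to \eqref{eq:Z}. A finite linear combination $\sum_i\alpha_i\mathbf{L}^{(j)}(T,u_i)$ is an $L^2$-convergent sum of independent centered terms, one for each box. Each term is bounded in absolute value by $\sum_i|\alpha_i|/(\Var K^{(j)}_t)^{1/2}$, which tends to $0$, so Lindeberg's condition holds. By the central limit theorem and the Cram\'er--Wold device, the finite-dimensional distributions of $\mathbf{L}^{(j)}(T,\cdot)$ converge to those of $Z_j$. Since these $J$ processes are independent, the convergence is joint and the limits are independent. The $L^2$ approximation transfers this conclusion to $(\bK^{(1)}(T),\ldots,\bK^{(J)}(T))$.

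\smallskip
\noindent {\sc Step 2: tightness.} Fix $j\in\N$ and $A,\varepsilon>0$, and put
$$w_T(\delta):=\sup\big\{|\bK^{(j)}(T,u)-\bK^{(j)}(T,v)|: u,v\in[-A,A],\ |u-v|\leq\delta\big\}.$$
Cut $[-A,A]$ into $m$ intervals of equal length. If $w_T(2A/m)>3\varepsilon$, then on one of them $\bK^{(j)}(T)$ deviates by more than $\varepsilon$ from its value at the left endpoint. The map $u\mapsto t\eee^u$ sends each of these intervals to a subinterval of $[t\eee^{-A},\infty)$ of length at most $2At\eee^A/m$. By Corollary \ref{cor:cov}(b), for large $t$, Lemma \ref{lem:max} applies to each image with $\mu\leq Cg_j(t)/m$, where $C:=4A\eee^{2A}$. Markov's inequality now gives
$$\PP\{w_T(2A/m)>3\varepsilon\}\leq 160m\,\frac{(Cg_j(t)/m)^2+Cg_j(t)/m}{\varepsilon^4(\Var K_t^{(j)})^2}~\to~\frac{160\,C^2}{m\varepsilon^4(\log 2)^2},\quad T\to\infty.$$
Letting $m\to\infty$ we obtain
\begin{equation}\label{eq:mod}
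\lim_{\delta\to 0+}\limsup_{T\to\infty}\PP\{w_T(\delta)>3\varepsilon\}=0.
\end{equation}

We use the standard criterion: if the values at $0$ of a sequence of random elements of $D$ are tight, and \eqref{eq:mod} holds for all $A$ and $\varepsilon$, then the sequence is tight and its weak limit points have continuous paths. See \cite[Theorem 15.5]{Billingsley} for compact intervals, and \cite[Section 2]{Whitt} for the passage to $\R$. Thus every coordinate of $(\bK^{(j)}(T))_{j\geq 1}$ is tight along any sequence $T_n\to\infty$, and hence so is the whole vector in $D^\N$. Each limit point has continuous coordinates, so Step 1 identifies it as $(Z_j)_{j\geq 1}$. \qed

\section{Proof of Corollary \ref{main1}}

Fix $j\in\N$ and $c\in(0,1)$, and omit the index $j$. We claim that
\begin{equation}\label{eq:Delta}
\E\Delta_t^2=O(1),\qquad\text{where}\quad\Delta_t:=\sup_{ct\leq s\leq t/c}|\cK_{\lfloor s\rfloor}-K_s|.
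\end{equation}
This bound compares the paths, the means and the variances of the two schemes at once. Indeed, let $\sigma_t$ and $\hat\sigma_t$ be the standard deviations of $K_t$ and $\cK_{\lfloor t\rfloor}$. Then $|\hat\sigma_t-\sigma_t|\leq(\E\Delta_t^2)^{1/2}$ and $\sigma_t\to\infty$, whence $\hat\sigma_t/\sigma_t\to 1$. Moreover, with $t=\eee^T$,
$$\sup_{|u|\leq\log(1/c)}\Big|\frac{\hat\sigma_t}{\sigma_t}\cK(T,u)-\bK(T,u)\Big|\leq\frac{\Delta_t+\E\Delta_t}{\sigma_t}~\to~0\quad\text{in probability}.$$
As $j$ and $c$ are arbitrary, the corollary follows from Theorem \ref{main} and Slutsky's lemma.

\smallskip
\noindent {\sc Proof of \eqref{eq:Delta}.} Let $t$ be large and put $h:=t^{3/4}$. Let $B_t$ be the event that $|S_n-n|>h-1$ for some $n\leq t/c$. We have $\E\eee^{\theta(S_n-n)}\leq\eee^{n\theta^2}$ for $|\theta|\leq 1/2$. Markov's inequality with $\theta=\pm t^{-1/2}$ and a union bound give $\PP(B_t)=O(t\exp(-t^{1/4}))$. Since $\Delta_t\leq t/c+\pi(t/c)$, the Cauchy--Schwarz inequality shows that $\E\Delta_t^2\ind_{B_t}\to 0$.

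Outside $B_t$, for every $s\in[ct,t/c]$ the points $s$ and $S_{\lfloor s\rfloor}$ are at most $h$ apart. So both lie in $[ih,(i+2)h]$ for some integer $i$ with $ct/2\leq ih\leq t/c$. As $\cK_{\lfloor s\rfloor}=K_{S_{\lfloor s\rfloor}}$, it follows that $\Delta_t\leq\max_iX_i$ outside $B_t$, where $X_i:=K_{(i+2)h}-K_{ih}$ and $i$ runs over these $O(t^{1/4})$ integers. Corollary \ref{cor:cov}(b) gives $\E X_i=O(t^{-1/4}g(t))$ uniformly in $i$. Each $X_i$ is a sum of independent indicators, so $\E X_i(X_i-1)\leq(\E X_i)^2$. Using $n^2\leq 1+2n(n-1)$, we conclude that
$$\E\max_iX_i^2\leq 1+2\sum_i\E X_i(X_i-1)=1+O\big(t^{-1/4}g(t)^2\big).$$
The right-hand side tends to $1$ because $g$ is slowly varying. \qed

\end{document}
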